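\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\fg{\mathfrak g}
\newcommand\fs{\mathfrak s}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbQ{\mathbb Q}
\newcommand\Gm{\mathbb G_{\mathrm m}}
\newcommand\ot{\otimes}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Spec{\operatorname{Spec}}
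\newcommand\Sing{\operatorname{Sing}}
\newcommand\ad{\operatorname{ad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\lsl{\operatorname{sl}}
\newcommand\lso{\operatorname{so}}
\newcommand\lsp{\operatorname{sp}}

\begin{document}

\title{Recognizing Iterated Loop Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allison, Berman and Pianzola showed that an iterated loop algebra is a
twisted form of its base over its centroid, and deduced that its type and
its number of steps are invariants. We find the exact hypothesis under
which their centroid theorem holds, and we prove converses. Over an
algebraically closed field of characteristic $0$, the centroids that arise
from a central base are classified by the poly-$\bbZ$ Bieberbach groups. A
form of a simple Lie algebra $\fg$ over a Laurent polynomial ring is an
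iterated loop algebra if and only if it has a nontrivial $\bbZ$-grading.
We determine all pairs $(\fg,n)$ for which every $n$-step loop algebra with
Laurent polynomial centroid is a multiloop algebra, and we complete the
classification of $2$-step loop algebras.
\end{abstract}

\maketitle

\section{Introduction}

Kac's realization of the affine Lie algebras can be carried to higher
nullity in three ways. Starting from a finite dimensional simple Lie algebra
$\fg$, one may use several commuting automorphisms at once, which gives the
multiloop algebras. One may repeat the loop construction with a new
automorphism at each stage, which gives the iterated loop algebras. Or one
may take all twisted forms of $\fg$ over a ring such as
$R_n=k[t_1^{\pm1},\dots,t_n^{\pm1}]$. Each class is contained in the next,
and our purpose is to find out how far apart they are.

To fix terms, a $\bbZ_m$-grading $\Sigma$ of an algebra $\cA$ over a field
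$k$ has the \emph{loop algebra}
\[
L(\cA,\Sigma)=\bigoplus_{i\in\bbZ}\cA_{\bar\imath}\ot z^i
\subset \cA\ot k[z^{\pm1}].
\]
An \emph{$n$-step loop algebra} based on $\cA$ is the result of $n$
successive constructions of this sort. Allison, Berman and Pianzola
\cite{ABP} studied such an algebra $\cL$ when $\cA$ is pfgc, that is nonzero,
perfect and finitely generated over its centroid. They computed the centroid
$C(\cL)$ and untwisted $\cL$ by a finite extension of it. From this they
obtained their theorem on permanence of type: for prime pfgc algebras in
suitable varieties, $\cL$ and $\cA$ have the same type. In particular, if
$\cA$ is a split simple Lie algebra in characteristic $0$, then $\cL$
determines $\cA$ and $n$.

Now let $k$ be algebraically closed of characteristic $0$. For $n=2$ two
centroids occur \cite[\S9]{ABP}. The same authors later proved that a $2$-step
loop algebra based on $\fg$ with centroid $R_2$ is a multiloop algebra, and
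they classified these algebras \cite{ABP3}. Gille and Pianzola \cite{GP1}
described a form of $\lsl_2$ over $R_2$, the Margaux algebra, which is not a
multiloop algebra. Chernousov, Gille and Pianzola \cite{CGP} showed that every
form over $R_n$ is a multiloop algebra locally in the Zariski topology, and
Stavrova \cite{St} showed that an isotropic form is one globally. We know of
no earlier description, for $n\ge3$, of the centroids of $n$-step loop algebras
or of the forms that are $n$-step loop algebras.

We begin in Section~\ref{sec:perm} by replacing the pfgc hypothesis with a
necessary and sufficient one (Theorem~\ref{thm:cent}). Permanence of type then
holds for all prime algebras, with no finiteness condition and no variety. In
Section~\ref{sec:flat} we refine the invariant $n$ to a group of rank $n$.
Theorem~\ref{thm:flat} says that the possible centroids correspond bijectively
to the poly-$\bbZ$ Bieberbach groups of rank $n$. Thus there are finitely many
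for each $n$, and nine for $n=3$.

Sections~\ref{sec:rec} and~\ref{sec:nonmulti} contain the principal results.
Theorem~\ref{thm:graded} is a converse to the untwisting theorem:
\emph{a form of $\fg$ over $R_n$ is an iterated loop algebra if and only if it
has a nontrivial $\bbZ$-grading}. Theorem~\ref{thm:stable} treats arbitrary
centroids. It shows that an algebra becomes an iterated loop algebra based on
$\fg$ after adjoining Laurent variables if and only if it is a form of $\fg$
over one of the rings of Theorem~\ref{thm:flat}. Then Theorem~\ref{thm:range}
finds the exact range of the multiloop theorem of \cite{ABP3}:
\emph{every $n$-step loop algebra based on $\fg$ with centroid $R_n$ is a
multiloop algebra if and only if $n\le2$ or any $n$ commuting finite order
automorphisms of $\fg$ have a nonzero common fixed vector}. We make this
condition explicit in every type. For $n=3$ it holds just for $B_\ell$
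($\ell\ge4$), $C_\ell$ ($\ell\ge3$) and $D_\ell$ ($\ell\ge7$). Inside this
range there are finitely many such algebras. Outside it, over $\mathbb C$,
there is a continuum of them with the same type, centroid and central closure.

Finally, Section~\ref{sec:two} classifies the $2$-step loop algebras whose
centroid is not $R_2$. This is a short consequence of Section~\ref{sec:perm}
and the methods of \cite{ABP2}. We end with an example showing that the
grading criterion fails for other centroids, and with a question that we have
not been able to settle.

\section{Permanence of type}
\label{sec:perm}

In this section we determine the algebras for which the centroid theorem of
\cite{ABP} is valid. The argument follows the same plan as theirs.

\medskip
\noindent\textbf{Terminology and notation:} In this section $k$ is any field.
Algebras and unadorned tensor products are over $k$, and algebras need not be
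associative or unital. The \emph{centroid} $C(\cA)$ consists of the linear maps
$\chi$ with $\chi(xy)=\chi(x)y=x\chi(y)$, and $\cA$ is \emph{central} if
$C(\cA)=k$. We put $\Ann(\cA)=\{x\mid x\cA=\cA x=0\}$ and
$S_n=k[z_1^{\pm1},\dots,z_n^{\pm1}]$. For a single loop algebra of modulus $m$
we write $S=k[z^{\pm1}]$ and $R=k[t^{\pm1}]$, where $t=z^m$. By
\cite[Lemma~4.7]{ABP}, multiplication gives an isomorphism of $S$-algebras
\begin{equation}\label{eq:untwist}
L(\cA,\Sigma)\ot_RS\simeq\cA\ot S .
\end{equation}
The grading $\Sigma$ induces a $\bbZ_m$-grading $C(\Sigma)$ of $C(\cA)$.

\begin{definition}
A family $(\chi_i)$ in $C(\cA)$ is \emph{summable} if each element of $\cA$ is
killed by all but finitely many $\chi_i$. We call $\cA$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $\cA\cA=\cA$ or $\Ann(\cA)=0$, and
\item[(A2)] every summable family in $C(\cA)$ has only finitely many nonzero members.
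\end{itemize}
\end{definition}

\begin{remark}\label{rem:adm}
A linear map that kills $\cA\cA$ and takes values in $\Ann(\cA)$ lies in
$C(\cA)$, and (A1) says that all such maps vanish. The commutator of two
elements of $C(\cA)$ is such a map. So (A1) implies that $C(\cA)$ is
commutative. It follows that pfgc algebras are admissible. So are central
algebras with $\cA\cA\ne0$. So are nonzero prime algebras, since they are
torsion free over their centroids, which are domains \cite[Lemma~3.3]{ABP}.
\end{remark}

The next lemma is a variant of a familiar fact (compare \cite{BN}).

\begin{lemma}\label{lem:grcent}
If $\cA$ is admissible and $\bbZ$-graded, then $C(\cA)$ is $\bbZ$-graded.
\end{lemma}

\begin{proof}
For $\chi\in C(\cA)$ and $a\in\cA_i$, let $\chi_d(a)$ be the component of
$\chi(a)$ in $\cA_{i+d}$. The maps $\chi_d$ form a summable family in $C(\cA)$
with sum $\chi$. Now use (A2).
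\end{proof}

\begin{theorem}\label{thm:cent}
Let $\cL$ be an $n$-step loop algebra based on an admissible algebra $\cA$.
Then $\cL$ is admissible, and:
\begin{itemize}
\item[(i)] The action of $C(\cA)\ot S_n$ on $\cA\ot S_n$ identifies $C(\cL)$
with a subalgebra of $C(\cA)\ot S_n$, which is an $n$-step loop algebra based on
$C(\cA)$.
\item[(ii)] $C(\cA)\ot S_n$ is free of finite rank over $C(\cL)$, and
\[\cL\ot_{C(\cL)}\bigl(C(\cA)\ot S_n\bigr)\simeq\cA\ot S_n\]
as algebras over $C(\cA)\ot S_n$.
\end{itemize}
If $\cA$ is not admissible, then {\rm(i)} fails for $\cL=\cA\ot S_1$.
\end{theorem}

\begin{proof}
By induction we may assume that $\cL=L(\cA,\Sigma)$. By \eqref{eq:untwist},
$\cL$ inherits (A1). Hence $C(\cL)$ is commutative, and so its elements are
$R$-linear. Thus $\chi\in C(\cL)$ extends to an $S$-linear element of the
centroid of $\cA\ot S$. Write $\chi(a\ot1)=\sum_i\chi_i(a)\ot z^i$. The $\chi_i$
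form a summable family in $C(\cA)$, so $\chi=\sum\chi_i\ot z^i$ lies in
$C(\cA)\ot S$. Such an element preserves $\cL$ exactly when each $\chi_i$ has
degree $\bar\imath$. Therefore $C(\cL)=L(C(\cA),C(\Sigma))$, proving (i).

Applying \eqref{eq:untwist} to $C(\cA)$ gives $C(\cA)\ot S=C(\cL)\ot_RS$. So the
left side in (ii) is $\cL\ot_RS$, and (ii) follows from \eqref{eq:untwist}.
Given a summable family of nonzero elements of $C(\cL)$, choose a nonzero
coefficient of each. These coefficients form a summable family in $C(\cA)$.
Hence $\cL$ inherits (A2).

If (A1) fails, take $\delta\ne0$ killing $\cA\cA$ with values in $\Ann(\cA)$.
Then $\delta\ot f\in C(\cA\ot S)$ for every $k$-linear $f:S\to S$. If (A2)
fails, take a summable sequence of nonzero $\chi_i$. Then
$\sum_{i\ge0}\chi_i\ot z^i\in C(\cA\ot S)$. In either case $C(\cA\ot S)$ is
larger than $C(\cA)\ot S$.
\end{proof}

\begin{corollary}[Permanence of type]\label{cor:perm}
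Let $\cL$ be an $n$-step loop algebra based on $\cA$.
\begin{itemize}
\item[(i)] If $\cA$ is nonzero and prime, and $K$ is a field containing the
domain $C(\cA)\ot S_n$, then $\cL\ot_{C(\cL)}K\simeq\cA\ot_{C(\cA)}K$ over $K$.
\item[(ii)] If $\cA$ is central, $\cA\cA\neq0$ and $k$ is algebraically closed,
then $C(\cL)$ has Krull dimension $n$, and $\cL/\mathfrak m\cL\simeq\cA$ for every
maximal ideal $\mathfrak m$ of $C(\cL)$. So $\cL$ determines $\cA$ and $n$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), extend scalars to $K$ in Theorem~\ref{thm:cent}(ii). For (ii), $S_n$ is
finite over $C(\cL)$. So the two rings have the same dimension, and
$\mathfrak m$ lies under a maximal ideal of $S_n$. Reduce
Theorem~\ref{thm:cent}(ii) modulo that ideal.
\end{proof}

The type of $\cA$ in \cite{ABP} is a label for $\cA\ot_{C(\cA)}K$ with $K$
algebraically closed. So (i) contains \cite[Theorem~8.16]{ABP}.

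\section{Centroids and Bieberbach groups}
\label{sec:flat}

In this section we classify the centroids of iterated loop algebras with a
central base.

\medskip
\noindent\textbf{Assumptions and notation:} \emph{From now on $k$ is
algebraically closed of characteristic $0$.} We fix a $\bbQ$-vector space
$E\supset\bbQ$ and a surjective homomorphism $E\to k^\times$ with kernel $\bbZ$.
These exist since $k^\times$ is divisible with torsion subgroup $\bbQ/\bbZ$. For
$k=\mathbb C$ one takes $x\mapsto e^{2\pi ix}$. Let $\zeta_m$ be the image of
$1/m$. We identify $\bbZ_m$-gradings with automorphisms $\sigma$ of period $m$.
Then $L(\cA,\sigma)$ is the algebra of fixed points of $\sigma\ot\eta^{-1}$,
where $\eta(z)=\zeta_mz$.

\begin{definition}
A \emph{Bieberbach group of rank $n$} is a torsion free group containing
$\bbZ^n$ with finite index. A group is \emph{poly-$\bbZ$} if it has a finite
subnormal series with infinite cyclic factors. A \emph{torus cover} of a variety
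$X$ is a finite \'etale Galois covering $T\to X$ with $T\simeq\Gm^n$. We call $X$
\emph{flat} if it has a torus cover.
\end{definition}

A connected finite \'etale covering of a torus is a torus. Taking Galois
closures, we see that $X$ is flat as soon as some torus maps onto it by a finite
\'etale morphism, and that any two torus covers are dominated by a third.

If $T$ has cocharacter lattice $\Lambda$, then $T(k)=V/\Lambda$ with
$V=\Lambda\ot_\bbZ E$. A morphism of varieties between tori is a homomorphism
followed by a translation. So it lifts to an affine map of the spaces $V$,
uniquely up to a lattice translation. For a torus cover $T\to X$ with group $F$,
let $\Gamma(X)$ be the group of all lifts to $V$ of elements of $F$. If
$T'\to T\to X$ is a larger torus cover, a lift of $T'\to T$ is bijective and
conjugates one such group onto the other. Thus $\Gamma(X)$ depends only on $X$,
up to isomorphism. For $k=\mathbb C$ it is the fundamental group of
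$X(\mathbb C)$.

The following is an algebraic form of Bieberbach's rigidity theorem, with the
usual cohomological proof (see \cite{C}).

\begin{lemma}\label{lem:bieb}
The map $X\mapsto\Gamma(X)$ is a bijection from isomorphism classes of flat
varieties of dimension $n$ to isomorphism classes of Bieberbach groups of rank $n$.
\end{lemma}

\begin{proof}
The group $\Gamma(X)$ is an extension of $F$ by $\Lambda$, and it acts freely on
$V$. It is torsion free, since a finite group of affine maps fixes the barycentre
of an orbit.

Conversely, let $\Gamma$ be a Bieberbach group and let $\Lambda\simeq\bbZ^n$ be
normal of finite index. Conjugation makes $V=\Lambda\ot_\bbZ E$ a $\Gamma$-module.
An affine action of $\Gamma$ on $V$ in which $\Lambda$ acts by its translations
is the same as a cocycle $\Gamma\to V$ extending the inclusion of $\Lambda$.
Since $V$ is uniquely divisible, restriction is an isomorphism
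$H^1(\Gamma,V)\to\Hom_\Gamma(\Lambda,V)$. So such an action exists, and it is
unique up to conjugation by a translation. Its stabilizers meet $\Lambda$
trivially, so they are finite and hence trivial. Thus $\Gamma/\Lambda$ acts freely
on the torus $V/\Lambda$. The quotient $X_\Gamma$ is unchanged if $\Lambda$ is
replaced by a smaller lattice, and $\Gamma\mapsto X_\Gamma$ is the inverse map.
\end{proof}

We keep the notation $X_\Gamma$ from this proof.

\begin{theorem}\label{thm:flat}
Let $\cA$ be central with $\cA\cA\ne0$. Up to isomorphism, the centroids of the
$n$-step loop algebras based on $\cA$ are exactly the rings $k[X_\Gamma]$, where
$\Gamma$ is a poly-$\bbZ$ Bieberbach group of rank $n$. Two of these rings are
isomorphic over $k$ if and only if the groups are isomorphic.
\end{theorem}

\begin{proof}
The last statement is Lemma~\ref{lem:bieb}. By Theorem~\ref{thm:cent}, each of
the centroids is an $n$-step loop algebra $B$ based on $k$. Each such $B$ is the
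centroid of the $n$-step loop algebra $\cA\ot B$. So we may take $\cA=k$. We use
induction on $n$, the case $n=0$ being trivial.

Let $Y$ be flat with $\Gamma(Y)$ poly-$\bbZ$, and let $X=\Spec L(k[Y],\sigma)$,
where $\sigma$ has period $m$. Then $X$ is the quotient of $Y\times\Gm$ by a
diagonal action of $\bbZ_m$, which is free on the second factor. The \'etale
fundamental group of $Y$ is topologically finitely generated. So there is a torus
cover $T\to Y$ given by a characteristic open subgroup, and $\sigma$ lifts to $T$.
Then $T\times\Gm\to X$ is a torus cover, and its group acts diagonally. Hence
$\Gamma(X)$ acts diagonally on $V\times E$. On the second factor it acts through
the full group of translations by $\frac1m\bbZ$, with kernel $\Gamma(Y)$. So
$\Gamma(X)$ is poly-$\bbZ$.

Conversely, let $\Gamma$ be a poly-$\bbZ$ Bieberbach group of rank $n\ge1$.
Choose an epimorphism $f:\Gamma\to\bbZ$ with poly-$\bbZ$ kernel $\Gamma'$, and
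choose $\Lambda$ as above. Take $\lambda\in\Lambda$ with $f(\lambda)>0$, and let
$c$ be the product of the conjugates $\gamma\lambda\gamma^{-1}$ over
$\gamma\in\Gamma/\Lambda$. Then $c$ is central in $\Gamma$ and $m=f(c)>0$. Put
$\Lambda'=\Lambda\cap\Gamma'$ and replace $\Lambda$ by
$\Lambda'\times\langle c\rangle$. Now $V=(\Lambda'\ot_\bbZ E)\oplus Ec$ as a
$\Gamma$-module, so the affine action is diagonal. On $Ec$ it is by translations,
through a homomorphism $\Gamma\to E$. This homomorphism agrees with $f/m$ on
$\Lambda$, and therefore everywhere. Hence the quotient of $V/\Lambda$ by
$\Gamma'/\Lambda'$ is $X_{\Gamma'}\times\Gm$. The remaining group
$\Gamma/\Gamma'\langle c\rangle\simeq\bbZ_m$ acts diagonally, and a generator
multiplies the second coordinate by $\zeta_m$. Thus $k[X_\Gamma]$ is a loop
algebra based on $k[X_{\Gamma'}]$.
\end{proof}

\begin{corollary}
For each $n$ only finitely many centroids occur in Theorem~\ref{thm:flat}. For
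$n=1,2,3$ their number is $1,2,9$ respectively.
\end{corollary}

\begin{proof}
There are finitely many Bieberbach groups of each rank \cite{C}. Those of rank
$2$ are the fundamental groups of the torus and the Klein bottle, and both are
poly-$\bbZ$. So a Bieberbach group of rank $3$ is poly-$\bbZ$ exactly when it maps
onto $\bbZ$. Of the ten groups of rank $3$, only the Hantzsche--Wendt group does
not \cite[\S3.5]{W}.
\end{proof}

\section{Recognizing iterated loop algebras}
\label{sec:rec}

In this section we prove two converses to Theorem~\ref{thm:cent}(ii).

\medskip
\noindent\textbf{Assumptions and notation:} \emph{From now on $\fg$ is a finite
dimensional simple Lie algebra over $k$.} Let $B$ be a finitely generated
$k$-domain. A \emph{form of $\fg$ over $B$} is a $B$-algebra $\cL$ with
$\cL\ot_BB'\simeq\fg\ot B'$ over some faithfully flat extension $B'/B$. By
descent, $\cL$ is perfect, it is a finitely generated projective $B$-module, and
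$C(\cL)=B$. In particular it is admissible. By Theorem~\ref{thm:cent}, an
iterated loop algebra based on $\fg$ is a form over its centroid.

A form $\cL$ is \emph{isotropic} if it has a nonzero ad-nilpotent element. This
depends only on the \emph{central closure} $\cL\ot_BK$, where $K$ is the quotient
field of $B$. It means that the adjoint group of $\cL\ot_BK$ is isotropic.

Commuting automorphisms $\sigma_1,\dots,\sigma_n$ of $\fg$ of period $m$ define a
$\bbZ_m^n$-grading of $\fg$. Their \emph{multiloop algebra} is
\[
\cM=M(\fg,\sigma_1,\dots,\sigma_n)=\bigoplus_{\lambda\in\bbZ^n}
\fg_{\bar\lambda}\ot z^\lambda .
\]
It is an $n$-step loop algebra \cite[Example~5.4]{ABP}, and it is a form over
$R_n$, where $t_i=z_i^m$. Its \emph{support}
$\{\lambda\mid\fg_{\bar\lambda}\ne0\}$ is stable under translation by $m\bbZ^n$.
A change of basis in $\bbZ^n$ turns $\cM$ into another multiloop algebra. We write
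\[
\cM'=M(\fg,\sigma_2,\dots,\sigma_n),\qquad \fs=\fg^{\sigma_2,\dots,\sigma_n}\subset\cM'.
\]
Then $\cM=L(\cM',\sigma_1)$, so $\cM/(t_1-c)\cM\simeq\cM'$ for $c\in k^\times$.
If the support contains a multiple of the first basis vector, then $\fs\ne0$.

\medskip
Forms over $R_n$ correspond to torsors under $\Aut(\fg)$, and multiloop algebras
correspond to the loop, or toral, torsors \cite{GP2}. We will use three known
results, which in our language read as follows.
\begin{itemize}
\item[(F1)] Every form over $R_n$ is isomorphic, locally in the Zariski topology
of $\Spec R_n$, to a multiloop algebra \cite[Theorem~5.2]{CGP}.
\item[(F2)] Every isotropic form over $R_n$ is isomorphic to a multiloop algebra
\cite[Theorem~1.2]{St}.
\item[(F3)] Every $2$-step loop algebra based on $\fg$ with centroid isomorphic to
$R_2$ is isomorphic to a multiloop algebra \cite[\S\S7 and 10]{ABP3}.
\end{itemize}
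We also use two standard facts. The fixed algebra of a finite group of
automorphisms of $\fg$ is reductive in $\fg$, and a finite order automorphism of a
nonzero semisimple Lie algebra has a nonzero fixed vector.

The next two lemmas are known. The second is the simplest instance of the
realization principle of \cite{ABFP}.

\begin{lemma}\label{lem:iso}
$\cM$ is isotropic if and only if $\fg^{\sigma_1,\dots,\sigma_n}\ne0$.
\end{lemma}

\begin{proof}
If the fixed algebra is nonzero, it contains a semisimple element $h\neq 0$ of
$\fg$. An eigenvector of $\ad h$ in $\cM$ with nonzero eigenvalue is ad-nilpotent.
Conversely, let $x\ne0$ be ad-nilpotent, and let $e\ot z^\lambda$ be its
lexicographically highest term. Then $e$ is nilpotent, so by the Jacobson--Morozov
theorem $[h,e]=2e$ for some $h\in\fg$. The component of $h$ in $\fg_{\bar0}$
satisfies the same equation, so it is nonzero.
\end{proof}

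\begin{lemma}\label{lem:real}
Let $\cL$ be a $\bbZ$-graded algebra, and let $u\in C(\cL)$ be invertible and
homogeneous of degree $m>0$. Then $\cL$ is isomorphic to a loop algebra based on
$\cL/(u-1)\cL$.
\end{lemma}

\begin{proof}
The quotient $\cB$ is $\bbZ_m$-graded. Since $u$ maps each $\cL_i$ bijectively
onto $\cL_{i+m}$, the projection $x\mapsto\bar x$ maps $\cL_i$ bijectively onto
$\cB_{\bar\imath}$. The isomorphism sends $x\in\cL_i$ to $\bar x\ot z^i$.
\end{proof}

\begin{theorem}\label{thm:graded}
Let $\cL$ be a form of $\fg$ over $R_n$, where $n\ge1$. The following are equivalent:
\begin{itemize}
\item[(a)] $\cL$ is isomorphic to an $n$-step loop algebra based on $\fg$.
\item[(b)] The $k$-algebra $\cL$ has a $\bbZ$-grading with $\cL\ne\cL_0$.
\item[(c)] $\cL$ is isomorphic to a loop algebra based on an isotropic
$(n-1)$-step multiloop algebra of $\fg$.
\end{itemize}
\end{theorem}

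\begin{proof}
Clearly (c) implies (a). The degree in the last variable shows that (a) implies (b).

Assume (b). By Lemma~\ref{lem:grcent} the domain $R_n$ is graded, and so its units
are homogeneous. Thus $d(\mu)=\deg t^\mu$ defines a homomorphism
$d:\bbZ^n\to\bbZ$. Suppose that $d=0$. Then the $\cL_i$ are $R_n$-submodules, so
only finitely many are nonzero, and an element of nonzero degree is ad-nilpotent.
By (F2), $\cL$ is a multiloop algebra, and we may regrade it by the degree in
$z_1$. So we can assume that $d\ne0$.

By (F1), $\cL$ is Zariski locally isomorphic to a multiloop algebra $\cM$. The
support of $\cM$ is stable under $m\bbZ^n$, so it contains some $\lambda$ with
$d(\lambda)>0$. Change basis so that $\lambda$ is a positive multiple of the first
basis vector. Then $t_1$ has positive degree, and $\fs\neq0$.

By Lemma~\ref{lem:real}, $\cL$ is a loop algebra based on $\cL'=\cL/(t_1-1)\cL$,
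which is a form over $R_n/(t_1-1)\simeq R_{n-1}$. Now $\cL$ and $\cM$ are isomorphic
over the local ring of the prime ideal $(t_1-1)$. Hence $\cL'$ and $\cM'$ have
isomorphic central closures. Since $\fs\ne0$, Lemma~\ref{lem:iso} shows that $\cM'$
is isotropic. So $\cL'$ is isotropic, and by (F2) it is a multiloop algebra. (If
$n=1$, then $\cL'\simeq\fg$.)
\end{proof}

In particular $\cL\ot R_1$ is an iterated loop algebra for \emph{every} form $\cL$
over $R_n$. The extra variable is needed, since by (F3) the Margaux algebra is not
an iterated loop algebra. This observation extends to all centroids.

\begin{theorem}\label{thm:stable}
For an algebra $\cL$ the following are equivalent:
\begin{itemize}
\item[(a)] For some $r\geq 0$, $\cL\ot R_r$ is isomorphic to an iterated loop algebra
based on $\fg$.
\item[(b)] $\cL$ is a form of $\fg$ over $k[X_\Gamma]$ for some poly-$\bbZ$
Bieberbach group $\Gamma$.
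\end{itemize}
If $\Gamma$ has rank $n$, one can take $r=n$.
\end{theorem}

\begin{proof}
Assume (a). Then $\cL\ot R_r$ is admissible, and hence so is $\cL$. By
Theorem~\ref{thm:cent}, $\cL\ot R_r$ has centroid $C(\cL)\ot R_r$ and is a form
over it. Setting the $r$ variables equal to $1$ shows that $\cL$ is a form over
$C(\cL)$. Put $X=\Spec C(\cL)$. By Theorem~\ref{thm:flat}, $X\times\Gm^r$ has a
torus cover $T$. The induced map $T\to\Gm^r$ is a translate of a homomorphism. So a
connected component of its fibre over $1$ is a torus, which is finite and \'etale
over $X$. Thus $X$ is flat. The group
$\Gamma(X)\times\bbZ^r=\Gamma(X\times\Gm^r)$ is poly-$\bbZ$, and hence so is its
subgroup $\Gamma(X)$.

For the converse we first make an observation. Let $\cN$ be an algebra over a ring
$B$, let $u\in B^\times$, and let $B'=B[y]/(y^m-u)$. Apply Lemma~\ref{lem:real} to
$\cN\ot k[y^{\pm1}]$, graded by the degree in $y$, and to the unit $u^{-1}y^m$. We
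find that
\begin{equation}\label{eq:kummer}
\text{$\cN\ot R_1$ is a loop algebra based on $\cN\ot_BB'$.}
\end{equation}

Now assume (b), with $n\ge1$, the case $n=0$ being trivial. By
Theorem~\ref{thm:flat} there are rings $B_0=k$, $B_1,\dots,B_n=k[X_\Gamma]$, each a
loop algebra based on the one before. By \eqref{eq:untwist},
$B_{p-1}\ot k[z_p^{\pm1}]$ is obtained from $B_p$ by adjoining a root of a unit. So
$n-1$ such extensions lead from $B_n$ to
$B_1\ot k[z_2^{\pm1},\dots,z_n^{\pm1}]\simeq R_n$. Let $\cL^*$ be the form over
$R_n$ obtained from $\cL$ by this base change. By Theorem~\ref{thm:graded},
$\cL^*\ot R_1$ is an iterated loop algebra based on $\fg$. By \eqref{eq:kummer},
used $n-1$ times, $\cL\ot R_n$ is an iterated loop algebra based on $\cL^*\ot R_1$.
\end{proof}

\section{Iterated loop algebras that are not multiloop algebras}
\label{sec:nonmulti}

In this section we find the exact range of validity of (F3). We construct forms by
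modifying a multiloop algebra along divisors $t_1=c$, and we tell them apart by an
invariant that recovers the points $c$. Modification along a divisor is the device
by which Raghunathan \cite{R} and Fedorov \cite{F} obtain nontrivial torsors under
anisotropic groups.

\begin{definition}
Let $\cL$ be a form over $R_n$ and let $u$ be a nonscalar unit of $R_n$. Put
\[
\cL[u]=\{x\in\cL\mid \tr_{R_n}\bigl((\ad x)^j\bigr)\in k[u^{\pm1}]
\text{ for all } j\ge1\}.
\]
Let $\Sing(\cL,u)$ be the set of $c\in k^\times$ such that some element of $\cL[u]$
has a nonzero ad-nilpotent image in $\cL/(u-c)\cL$.
\end{definition}

Since $R_n=C(\cL)$, an isomorphism of $k$-algebras preserves these sets, provided
that $u$ is moved by the induced isomorphism of centroids. Note also that
$\Sing(\cL,au)=a\Sing(\cL,u)$ for $a\in k^\times$.

\emph{Until the end of Corollary~\ref{cor:many}, $\cM$ is an anisotropic multiloop
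algebra.} By Lemma~\ref{lem:iso}, $\sigma_1$ has no nonzero fixed vector in $\fs$.
Since $\fs$ is reductive in $\fg$, it is therefore abelian and ad-diagonalizable.

Let $D=k[t_1^{\pm1}]$. For $c\in k^\times$ let $O_c$ be the completion of $D$ at
$t_1=c$, with quotient field $K_c$. Choose an $m$th root of $t_1$ in $O_c$. By
\eqref{eq:untwist} this identifies $\cM\ot_DO_c$ with $\cM'\ot O_c$.

Let $P$ be a finite subset of $k^\times$, assumed empty if $\fs=0$, and put
$f=\prod_{c\in P}(t_1-c)$. For each $c\in P$ choose a uniformizer $\pi_c$ of $O_c$
and an element $0\ne e_c\in\cM'$ with
\[
[h,e_c]=\alpha_c(h)e_c\quad(h\in\fs),\qquad 0\ne\alpha_c\in\fs^* .
\]
This is possible because $\fs$ is not central. Since $\fs$ has finitely many
weights, $e_c$ is ad-nilpotent. So $\varphi_c=\exp(\pi_c^{-1}\ad e_c)$ is an
automorphism of $\cM'\ot K_c$. Define the $R_n$-algebra
\[
\cM_P=\{x\in\cM[f^{-1}]\mid \varphi_c(x)\in\cM'\ot O_c\text{ for all }c\in P\}.
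\]

\begin{proposition}\label{prop:mod}
$\cM_P$ is a form of $\fg$ over $R_n$ with the same central closure as $\cM$, and
$\Sing(\cM_P,t_1)=P$.
\end{proposition}

\begin{proof}
For large $N$ we have $f^N\cM\subset\cM_P\subset f^{-N}\cM$. So
$\cM_P[f^{-1}]=\cM[f^{-1}]$. By the Chinese remainder theorem,
\[
f^{-N}\cM/f^N\cM=\bigoplus_{c\in P}\cM'\ot\bigl(\pi_c^{-N}O_c/\pi_c^NO_c\bigr),
\]
and the condition at $c$ involves only the $c$th summand. It follows that
\begin{equation}\label{eq:local}
\varphi_c(\cM_P\ot_DO_c)=\cM'\ot O_c\qquad(c\in P).
\end{equation}
Thus $\cM_P$ and $\cM$ become isomorphic under the faithfully flat base change
$D\to D[f^{-1}]\times\prod_{c\in P}O_c$. This proves the first assertion.

Next we claim that $\cM_P[t_1]\subset\fs\ot k(z_1)$. Let $x\in\cM_P[t_1]$, and
expand it in $z_2,\dots,z_n$ as $x=\sum_{\nu\in\bbZ^{n-1}}x_\nu z^\nu$ with
$x_\nu\in\fg\ot k(z_1)$. Each term lies in $\cM[f^{-1}]$. Suppose that some
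$\nu\ne0$ occurs. Then, for the lexicographic order or its opposite, the highest
exponent $\nu$ is nonzero. The coefficient of $z^{j\nu}$ in $\tr((\ad x)^j)$ is
$\tr((\ad x_\nu)^j)$, so these traces vanish for all $j\ge1$. Hence $x_\nu z^\nu$
is ad-nilpotent, contrary to the anisotropy of $\cM$. So $x=x_0$, and the claim
follows.

If $c\notin P$, then $\cM_P/(t_1-c)\cM_P\simeq\cM'$, and by the claim the image of
$\cM_P[t_1]$ lies in $\fs$. So $c\notin\Sing(\cM_P,t_1)$.

Now let $c\in P$. Choose an eigenvector $h_0\in\fs$ of $\sigma_1$ with
$\alpha_c(h_0)\ne0$, and choose $i$ so that $h=h_0\ot z_1^i$ lies in $\cM$. For every
$b\in P$ we have
\[
\varphi_b(fh)=fh-\alpha_b(h_0)\,e_b\ot z_1^if\pi_b^{-1}\in\cM'\ot O_b .
\]
So $fh\in\cM_P$. The traces of the powers of $\ad(fh)$ lie in
$R_n\cap k[z_1^{\pm1}]=D$, and so $fh\in\cM_P[t_1]$. By \eqref{eq:local},
$\varphi_c$ identifies $\cM_P/(t_1-c)\cM_P$ with $\cM'$. Since $f\pi_c^{-1}$ is a
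unit of $O_c$, the image of $fh$ is a nonzero multiple of $e_c$. Thus
$c\in\Sing(\cM_P,t_1)$.
\end{proof}

\begin{corollary}\label{cor:many}
Suppose that $\fs\ne0$.
\begin{itemize}
\item[(i)] If $P\ne\emptyset$, then $\cM_P$ is not isomorphic to a multiloop algebra.
\item[(ii)] An isomorphism class of $k$-algebras contains $\cM_{\{1,a\}}$ for at
most countably many $a\in k^\times$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Suppose that $\cM_P$ is isomorphic to a multiloop algebra $\cN$. Then $\cN$ is
anisotropic, and it has centroid $R_n$ by Corollary~\ref{cor:perm}. After a change
of basis for $\cN$, the isomorphism of centroids takes $t_1$ to a scalar multiple of
$t_1$. But $\Sing(\cN,t_1)=\emptyset$, by Proposition~\ref{prop:mod} applied to
$\cN$ and the empty set. This contradicts $\Sing(\cM_P,t_1)=P$.

(ii) For a form $\cL$, let $\Xi(\cL)$ be the set of ratios $c/c'$ with
$c,c'\in\Sing(\cL,u)$, where $u$ runs over the nonscalar units for which
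$\Sing(\cL,u)$ is finite. This set is an isomorphism invariant. It is countable,
because $R_n^\times/k^\times$ is. Finally, $a\in\Xi(\cM_{\{1,a\}})$.
\end{proof}

Any multiloop algebra has $\fs\ne0$ after a change of basis. So the conclusion of
(F2) fails for the central closure of \emph{every} anisotropic multiloop algebra.

It remains to see when anisotropic multiloop algebras exist. Commuting triples were
studied in depth in \cite{BFM}. What we need can be checked directly.

\begin{lemma}\label{lem:types}
Let $n\ge3$. If $\fg$ is of type $A$, $E$, $F$ or $G$, then $\fg$ has $n$ commuting
finite order automorphisms with no nonzero common fixed vector. If $\fg=\lso_d$
$(d\ge7,\ \varepsilon=1)$ or $\fg=\lsp_d$ $(d\ge4,\ \varepsilon=-1)$, it has such
automorphisms if and only if
\begin{equation}\label{eq:bound}
d\le 2^{n-1}(2^r+\varepsilon),
\end{equation}
where $r$ is the largest integer such that $2r\le n$ and $2^r$ divides $d$.
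\end{lemma}

\begin{proof}
For any primitive $d$th root of unity $\zeta$, the group $\SL_d$ contains two
elements of finite order with commutator $\zeta$ and no nonzero common fixed vector
in $\lsl_d$. One takes scalar multiples of
$\operatorname{diag}(1,\zeta,\dots,\zeta^{d-1})$ and of a cyclic permutation matrix.
This settles type $A$.

Each exceptional algebra has a cyclic grading as follows (see \cite[\S8.6]{K}). Here
$V_d$ is the natural module of the corresponding summand of $\fg_{\bar0}$, and
$\fg_{\bar1}$ generates $\fg$.
\[
\begin{array}{c|c|c|c|c}
\fg&\text{modulus}&\fg_{\bar0}&\fg_{\bar1}&\xi\\ \hline
G_2&2&\lsl_2\oplus\lsl_2&V_2\ot S^3V_2&(-1,-1)\\
F_4&3&\lsl_3\oplus\lsl_3&V_3\ot S^2V_3&(\zeta_3,\zeta_3)\\
E_6&3&\lsl_3\oplus\lsl_3\oplus\lsl_3&V_3\ot V_3\ot V_3&(\zeta_3,\zeta_3,\zeta_3)\\
E_7&3&\lsl_3\oplus\lsl_6&V_3\ot\wedge^2V_6&(\zeta_6^{-2},\zeta_6)\\
E_8&5&\lsl_5\oplus\lsl_5&V_5\ot\wedge^2V_5&(\zeta_5^{-2},\zeta_5)
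\end{array}
\]
The product of special linear groups with Lie algebra $\fg_{\bar0}$ acts on $\fg$
and preserves the grading. Its central element $\xi$ acts trivially, and the
components of $\xi$ are primitive. By the first paragraph, the product contains two
elements of finite order with commutator $\xi$ and no nonzero common fixed vector in
$\fg_{\bar0}$. Together with the grading automorphism they give the required triple.
For $n>3$ we add identity maps.

Now let $\fg$ be $\lso_d$ or $\lsp_d$, with natural module $V$. Except for $\lso_8$,
every automorphism is induced by an isometry of $V$, unique up to sign. For $\lso_8$
the inequality \eqref{eq:bound} holds, so only existence needs proof. Hence we may
consider isometries $s_1,\dots,s_n$ of finite order that commute up to sign. They
generate a finite group $H$, and the common fixed vectors in $\fg$ are the skew
elements of $\End_H(V)$. These vanish exactly when the adjoint involution is the
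identity on $\End_H(V)$. That happens exactly when $V$ is an orthogonal sum of
pairwise nonisomorphic irreducible $H$-modules.

The commutation signs define an alternating form on $\mathbb F_2^n$, of rank $2q$
say. After a change of generators by $\GL_n(\bbZ)$, the elements $s_{2i-1}$ and
$s_{2i}$ anticommute for $i\le q$, and all other pairs commute. On a nondegenerate
irreducible summand, the elements $s_i^2$ ($i\le2q$) and $s_j$ ($j>2q$) are scalar
isometries, so they are $\pm1$. Each of the $4^q\,2^{n-2q}$ choices of these signs
gives exactly one irreducible module, a tensor product of $q$ modules of dimension
$2$. Such a factor has a nondegenerate invariant form, which is alternating if
$s_{2i-1}^2=s_{2i}^2=-1$ and symmetric in the other three cases. So
$2^{n-2q}(4^q+\varepsilon2^q)/2$ of the irreducible modules have a form of sign
$\varepsilon$, and each has dimension $2^q$. A suitable $V$ of dimension $d$ therefore
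exists if and only if $2^q$ divides $d$ and $d\le2^{n-1}(2^q+\varepsilon)$. The
largest permitted $q$ is $r$.
\end{proof}

\begin{theorem}\label{thm:range}
For $n\ge1$ the following are equivalent:
\begin{itemize}
\item[(a)] Every $n$-step loop algebra based on $\fg$ with centroid isomorphic to
$R_n$ is isomorphic to a multiloop algebra.
\item[(b)] Either $n\le2$, or any $n$ commuting finite order automorphisms of $\fg$
have a nonzero common fixed vector.
\item[(c)] Either $n\le2$, or $\fg$ is $\lso_d$ $(d\geq7)$ or $\lsp_d$ $(d\ge4)$ and
the inequality \eqref{eq:bound} fails.
\end{itemize}
If these conditions hold, the algebras in {\rm(a)} fall into finitely many isomorphism
classes. If they fail and $k$ is uncountable, then $|k|$ pairwise nonisomorphic such
algebras have the same central closure.
\end{theorem}

\begin{proof}
The equivalence of (b) and (c) is Lemma~\ref{lem:types}.

Assume (b). For $n=1$ there is nothing to prove, and for $n=2$ we have (F3). For
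$n\ge3$ every multiloop algebra is isotropic by Lemma~\ref{lem:iso}. So every form
over $R_n$ is isotropic by (F1), and (a) follows from (F2). Moreover the
$R_n$-isomorphism classes of multiloop algebras inject into
$H^1\bigl(k((t_1))\cdots((t_n)),\Aut(\fg)\bigr)$ \cite[Theorem~8.1]{GP2}. This set is
finite, since the field is perfect of type (F) \cite[Ch.~III, \S4]{Se}.

Assume that (b) fails. Then $n\ge3$ and there is an anisotropic multiloop algebra
$\cM$. After a change of basis we have $\fs\ne0$. The algebra $\fs$ acts
diagonalizably on each component of the $\bbZ^{n-1}$-grading of $\cM'$. So we can take
all the $e_c$ equal to one homogeneous element, of degree $\nu$ say. Since $n-1\ge2$,
there is a nonzero homomorphism $\delta:\bbZ^{n-1}\to\bbZ$ with $\delta(\nu)=0$.
Grade $\cM[f^{-1}]$ and $\cM'\ot K_c$ by applying $\delta$ to the degree in
$z_2,\dots,z_n$. The maps $\varphi_c$ preserve degrees, so $\cM_P$ is a graded
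subalgebra. Its grading is nontrivial because $\cM_P\supset f^N\cM$. By
Theorem~\ref{thm:graded}, $\cM_P$ is an $n$-step loop algebra based on $\fg$.
Corollary~\ref{cor:many}(i) now shows that (a) fails, and
Corollary~\ref{cor:many}(ii) gives the last assertion.
\end{proof}

\section{Two-step loop algebras}
\label{sec:two}

In this section we classify the $2$-step loop algebras of the \emph{second kind},
meaning those whose centroid is not isomorphic to $R_2$. By Theorem~\ref{thm:flat},
their group $\Gamma$ is that of the Klein bottle. Those of the first kind are
classified in \cite[\S13]{ABP3}.

For an affine generalized Cartan matrix $A$, let $\bar\fg=\bar\fg(A)$ be the derived
algebra of the Kac--Moody algebra of $A$, modulo its centre. Let $\omega$ be its
Chevalley involution and $\Aut(A)$ its group of diagram automorphisms. We need the
following facts, for which see \cite[\S9]{ABP2} and \cite[\S\S4--7]{ABP3}.
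\begin{itemize}
\item[(K1)] The $1$-step loop algebras based on finite dimensional simple Lie algebras
are, up to isomorphism, the algebras $\bar\fg(A)$. The algebra determines $A$ up to
relabelling.
\item[(K2)] $\Aut(\bar\fg)=\Aut^0\rtimes(\langle\omega\rangle\times\Aut(A))$. Here
$\Aut^0$ is generated by the maps $\exp\ad x$, for real root vectors $x$, and by the
diagonal automorphisms of the root lattice grading. We write $p$ for the projection
onto $\langle\omega\rangle\times\Aut(A)$.
\item[(K3)] If $\tau$ has finite order, then
$L(\bar\fg,\tau)\simeq L(\bar\fg,p(\tau))$. This algebra is of the second kind if and
only if $p(\tau)\notin\Aut(A)$.
\end{itemize}

\begin{theorem}\label{thm:two}
Up to isomorphism, the $2$-step loop algebras of the second kind based on finite
dimensional simple Lie algebras are the algebras $L(\bar\fg(A),\omega\nu)$ with
$\nu\in\Aut(A)$. The matrix $A$ and the conjugacy class of $\nu$ in $\Aut(A)$ form a
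complete set of isomorphism invariants.
\end{theorem}

\begin{proof}
The first statement follows from (K1) and (K3), and conjugate automorphisms have
isomorphic loop algebras. So we must show that $A$ and the class of $\nu$ are invariants.

Let $\cL=L(\bar\fg,\tau)$ with $\tau=\omega\nu$. By Theorem~\ref{thm:cent}, $C(\cL)$ is
the fixed ring of an automorphism of $k[y^{\pm1},z^{\pm1}]$ of the form
$y\mapsto\rho y^{-1}$, $z\mapsto\zeta_m^{-1}z$ (compare \cite[Lemma~9.1]{ABP}). Its units
are therefore the elements $ct^j$, where $t=z^m$, $c\in k^\times$ and $j\in\bbZ$. So an
isomorphism of $\cL$ with a second such algebra sends $t$ to some $ct^{\pm1}$. Since
$\cL/(t-c)\cL\simeq\bar\fg$ for all $c\in k^\times$, the matrix $A$ is an invariant by (K1).

For $\nu$ we use the method of \cite{ABP2}. Suppose that $\cL\simeq L(\bar\fg,\tau')$,
where $\tau'=\omega\nu'$, and take a common period $m$. After rescaling $z$, and perhaps
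replacing $\tau$ by $\tau^{-1}$ and $z$ by $z^{-1}$, the isomorphism is $R$-linear. By
\eqref{eq:untwist} it extends to an $S$-automorphism $\phi$ of $\bar\fg\ot S$ with
$\phi(\tau\ot\eta^{-1})=(\tau'\ot\eta^{-1})\phi$. The specializations $\phi_b$ at $z=b$
then satisfy
\[
\phi_b\,\tau=\tau'\,\phi_{\zeta_m^{-1}b}\qquad(b\in k^\times).
\]
Apply (K2) over an algebraic closure of $k(z)$. It expresses $\phi$ as a finite product of
generators of $\Aut^0$ times an element $\theta$ of $\langle\omega\rangle\times\Aut(A)$.
This expression is defined over a finitely generated extension domain of $S$, and all but
finitely many $b$ lift to $k$-points of that domain. So $p(\phi_b)=\theta$ for almost all
$b$, and hence $\theta\tau=\tau'\theta$.

Thus $\nu'$ is conjugate to $\nu^{\pm1}$. The group $\Aut(A)$ has order at most $2$, or is
dihedral, or is the symmetric group on four letters. In each case $\nu$ is conjugate to
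$\nu^{-1}$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $k$ be uncountable, and let $\fg$ be of type $A_\ell$, $B_2$, $B_3$, $D_4$, $D_5$, $D_6$
or of exceptional type. Then the $n$-step loop algebras based on $\fg$ fall into finitely
many isomorphism classes if and only if $n\le2$.
\end{corollary}

\begin{proof}
For $n\le2$ use (K1) and (K3). For the classical algebras $\lsp_4$, $\lso_7$, $\lso_8$,
$\lso_{10}$ and $\lso_{12}$, the inequality \eqref{eq:bound} holds whenever $n\geq3$. So for
$n\ge3$ Theorem~\ref{thm:range} applies to all the listed types.
\end{proof}

We finish by showing that Theorem~\ref{thm:graded} does not extend to arbitrary centroids.

\begin{example}
Let $\cM=M(\lsl_2,\sigma_1,\sigma_2)$, where $m=2$ and the $\sigma_i$ are commuting
involutions with no nonzero common fixed vector. Here $\dim\fs=1$. The substitution
$\iota:(z_1,z_2)\mapsto(z_1^{-1},z_2^{-1})$ preserves $\cM$ and $\cM'$, and it fixes $\fs$
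pointwise. Take $P=\{2,\frac12\}$. Make the choices at $2$ arbitrarily, and transport them to
$\frac12$ by $\iota$. Then $\iota$ is an involution of $\cM_P$, and we put
$\cN=L(\cM_P,\iota)$.

By Theorem~\ref{thm:cent}, $\cN$ is a form of $\lsl_2$ over $L(R_2,\iota)$, which is a
$3$-step loop algebra based on $k$. It has a nontrivial $\bbZ$-grading. The units of
$L(R_2,\iota)$ are the elements $ct^j$, where $t=z^2$.

Suppose that $\cN$ were a loop algebra based on a $2$-step loop algebra $\cB$ of $\lsl_2$.
Then $\cB\simeq\cN/(ct^j-1)\cN$ for some $c$ and some $j\ne0$. This quotient is a direct sum
of $|j|$ copies of $\cM_P$. Since $C(\cB)$ is a domain, $\cB\simeq\cM_P$. By (F3), $\cM_P$
would be a multiloop algebra, contrary to Corollary~\ref{cor:many}. So $\cN$ is not an
iterated loop algebra based on $\lsl_2$.
\end{example}

\begin{remark}
For the classical types omitted from Corollary~\ref{cor:finite}, Theorem~\ref{thm:range}
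decides finiteness (over an uncountable field) among the algebras with centroid $R_n$. When
$n\ge3$ and \eqref{eq:bound} fails, we do not know whether the number of isomorphism classes
stays finite once all the centroids of Theorem~\ref{thm:flat} are allowed.
\end{remark}

\end{document}
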